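# A short proof of the Colbois–El Soufi additivity theorems for extremal Laplace eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the theorems of Colbois and El Soufi on the sub- and superadditivity of extremal eigenvalues, for Euclidean domains and for closed surfaces, including the equality cases. For domains, a single rescaling gives all the assertions at once. For surfaces, Wirtinger's inequality on a circle replaces the spectral convergence theorem for small holes, and an explicit neck in ℝ³ replaces the Nash–Kuiper theorem.

## 1. The theorems

As in [CE14], a *domain* is a bounded regular open subset of ℝⁿ, not necessarily connected. Its Dirichlet eigenvalues are $\lambda_1\le\lambda_2\le\cdots$ and its Neumann eigenvalues are $0=\mu_0\le\mu_1\le\cdots$. The Laplace eigenvalues of a closed surface are $0=\nu_0\le\nu_1\le\cdots$. Let $\mathcal M(\gamma)$ be the set of smooth closed connected surfaces of genus $\gamma$ embedded in ℝ³. Write $|\cdot|$ for volume or area, fix $n$, and set
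$$
\lambda_k^*=\inf_{|\Omega|=1}\lambda_k(\Omega),\qquad
\mu_k^*=\sup_{|\Omega|=1}\mu_k(\Omega),\qquad
\nu_k^*(\gamma)=\sup_{S\in\mathcal M(\gamma)}\nu_k(S)|S| .
$$
For $k\ge1$ these numbers are positive and finite, by the Faber–Krahn inequality and the bounds of Kröger [Kr] and Korevaar [Ko]. We use this only to make the ratios below meaningful.

Throughout, $k=i_1+\dots+i_p$ with positive integers $i_j$, and $0<\varepsilon<1$ is arbitrary.

**Theorem 1** ([CE14, Theorem 2.1]). *We have*
$$
(\lambda_k^*)^{n/2}\le\sum_j(\lambda_{i_j}^*)^{n/2},\qquad
(\mu_k^*)^{n/2}\ge\sum_j(\mu_{i_j}^*)^{n/2}.
$$
*If equality holds in the first inequality, there are disjoint domains $A_1,\dots,A_p$ of total volume one with*
$$
\lambda_k\Big(\bigcup_j A_j\Big)\le(1+\varepsilon)\lambda_k^*,\qquad
\lambda_{i_j}^*\le\lambda_{i_j}(A_j)|A_j|^{2/n}\le(1+\varepsilon)\lambda_{i_j}^*,\qquad
|A_j|^{2/n}=\frac{\lambda_{i_j}^*}{\lambda_k^*}.
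$$
*If equality holds in the second, there are disjoint domains $A_1,\dots,A_p$ of total volume one with*
$$
\mu_k\Big(\bigcup_j A_j\Big)\ge(1-\varepsilon)\mu_k^*,\qquad
(1-\varepsilon)\mu_{i_j}^*\le\mu_{i_j}(A_j)|A_j|^{2/n}\le\mu_{i_j}^*,\qquad
|A_j|^{2/n}=\frac{\mu_{i_j}^*}{\mu_k^*}.
$$

**Theorem 2** ([CE14, Theorem 3.1]). *If $\gamma=\gamma_1+\dots+\gamma_p$ with integers $\gamma_j\ge0$, then*
$$
\nu_k^*(\gamma)\ge\sum_j\nu_{i_j}^*(\gamma_j).
$$
*If equality holds, there are surfaces $S_j\in\mathcal M(\gamma_j)$ of total area one with*
$$
\nu_k\Big(\bigsqcup_j S_j\Big)\ge(1-\varepsilon)\nu_k^*(\gamma),\qquad
(1-\varepsilon)\nu_{i_j}^*(\gamma_j)\le\nu_{i_j}(S_j)|S_j|\le\nu_{i_j}^*(\gamma_j),\qquad
|S_j|=\frac{\nu_{i_j}^*(\gamma_j)}{\nu_k^*(\gamma)}.
$$

These statements are slightly stronger than the originals. In [CE14] the volumes and areas of the pieces are determined only up to factors $1\pm\varepsilon$. Here they are exact.

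### Previous proofs

The proof of Theorem 1 in [CE14] dilates near-optimal domains until their relevant eigenvalues all equal $\lambda_k^*$ (or $\mu_k^*$). It then deduces the inequality indirectly, from a bound on the volume of their union. The equality case requires a second dilation and further estimates. Freitas, Lagacé and Payette [FLP, §2] use the same normalization for restricted families of domains.

The proof of Theorem 2 in [CE14] builds on [CE03]. It constructs a metric on the abstract connected sum, applies Dirichlet–Neumann bracketing, and then invokes two substantial results:

- Anné's theorem [A] on the convergence of the spectrum as a hole shrinks to a point;
- the Nash–Kuiper $C^1$ isometric embedding theorem [Ku], followed by smoothing, to return to ℝ³.

The small-hole problem goes back to Rauch and Taylor [RT]. Later treatments use extension and compactness [MS, Lemma A.1] or norm resolvent convergence [AP]. For the analogous Steklov gluing, Fraser and Schoen [FS, §4] use a doubly logarithmic cut-off and a Hardy-type inequality. I know of no earlier proofs of Theorems 1 and 2 simpler than those of [CE14].

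### What is new

1. **The volumes are prescribed before the shapes are chosen.** One construction then proves the inequality and its equality case together, with no volume estimate and no second dilation. The idea of taking disjoint unions is unchanged. The volumes are those that Wolf and Keller [WK] found for disconnected exact minimizers (see [PR] for the Neumann case).

2. **The gluing of surfaces is reduced to one explicit inequality,** (7) below, which is proved in full. This is the larger simplification. Beyond the variational description of eigenvalues, it uses only Wirtinger's inequality:
$$
\int_0^{2\pi}v^2\,d\theta\le\int_0^{2\pi}v_\theta^2\,d\theta\qquad\text{for smooth periodic $v$ of mean zero,}
$$
which is immediate from Fourier series. No auxiliary boundary value problem, convergence of eigenfunctions or embedding theorem is needed.

Flattening the surfaces and joining them by a very short neck follows [CE03, CE14], where it is done intrinsically. Logarithmic cut-offs are classical. Comparing a function with a radial one by Wirtinger's inequality is familiar from harmonic map theory [SU].

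## 2. Proof of Theorem 1

Dilation by $t$ multiplies volume by $t^n$ and eigenvalues by $t^{-2}$. The spectrum of a disjoint union is the union of the spectra, so
$$
\lambda_k\Big(\bigsqcup_j A_j\Big)\le\max_j\lambda_{i_j}(A_j),\qquad
\mu_k\Big(\bigsqcup_j A_j\Big)\ge\min_j\mu_{i_j}(A_j). \tag{1}
$$
Indeed, $A_j$ has at least $i_j$ Dirichlet eigenvalues not exceeding the maximum, and at most $i_j$ Neumann eigenvalues strictly below the minimum.

Put $c_j=\lambda_{i_j}^*$ and $c=\big(\sum_j c_j^{n/2}\big)^{2/n}$. By the definition of $c_j$ and scaling, there are domains $A_j$, which we place far apart, with
$$
|A_j|^{2/n}=c_j/c,\qquad c_j\le\lambda_{i_j}(A_j)|A_j|^{2/n}\le(1+\varepsilon)c_j. \tag{2}
$$
Their volumes add up to one, and $\lambda_{i_j}(A_j)\le(1+\varepsilon)c$. Hence (1) gives
$$
\lambda_k^*\le\lambda_k\Big(\bigcup_j A_j\Big)\le(1+\varepsilon)c. \tag{3}
$$
Letting $\varepsilon\to0$ gives $\lambda_k^*\le c$, which is the first inequality. If $\lambda_k^*=c$, then (2) and (3) are exactly the assertions of the equality case.

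For the Neumann problem, put $c_j=\mu_{i_j}^*$, define $c$ in the same way, and choose $A_j$ with
$$
|A_j|^{2/n}=c_j/c,\qquad (1-\varepsilon)c_j\le\mu_{i_j}(A_j)|A_j|^{2/n}\le c_j.
$$
Then (1) gives $\mu_k^*\ge\mu_k(\bigcup_j A_j)\ge(1-\varepsilon)c$. This proves the second inequality and its equality case. ∎

## 3. Proof of Theorem 2

Repeat the Neumann argument with $n=2$, $c_j=\nu_{i_j}^*(\gamma_j)$ and $c=\sum_j c_j$. It gives surfaces $S_j\in\mathcal M(\gamma_j)$ with
$$
|S_j|=c_j/c,\qquad (1-\varepsilon)c_j\le\nu_{i_j}(S_j)|S_j|\le c_j,\qquad
\nu_k\Big(\bigsqcup_j S_j\Big)\ge(1-\varepsilon)c .
$$
This already proves the equality case. For $p=2$, the inequality $\nu_k^*(\gamma)\ge c$ follows from the next proposition on letting $\varepsilon\to0$. For larger $p$ it follows by induction.

**Proposition.** *Let $S_1\in\mathcal M(\gamma_1)$ and $S_2\in\mathcal M(\gamma_2)$, and let $X=S_1\sqcup S_2$ be their abstract disjoint union. Then, for $k\ge2$,*
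$$\nu_k^*(\gamma_1+\gamma_2)\ge\nu_k(X)|X|.$$

*Proof.* Write $\|u\|_Z^2=\int_Zu^2$ and $E_Z(u)=\int_Z|\nabla u|^2$. Points of ℝ³ are written $(x,z)\in\mathbb R^2\times\mathbb R$, and $(r,\theta)$ are polar coordinates for $x$. Since $X$ has two components, $\nu_k(X)>0$.

**Step 1: flat spots.** Move a lowest point of $S_j$ to the origin. Then $S_j\subset\{z\ge0\}$, and in a small cylinder around the origin $S_j$ is a graph $z=f(x)$ with $f=O(|x|^2)$ and $\nabla f=O(|x|)$.

Fix a smooth $\eta:\mathbb R^2\to[0,1]$ equal to $0$ for $|x|\le1$ and to $1$ for $|x|\ge2$. For small $t>0$, replace $f(x)$ by $\eta(x/t)f(x)$. The surface stays embedded in $\{z\ge0\}$, and $\nabla f$ changes by $O(t)$. So the metrics converge uniformly as $t\to0$. The areas therefore converge, and by min–max so do the eigenvalues.

After turning $S_2$ upside down, we may thus assume that
$$S_1\subset\{z\ge0\},\qquad S_2\subset\{z\le0\},$$
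and that both surfaces contain the disc $\{r\le t,\ z=0\}$, for some fixed $t\in(0,\tfrac12)$.

**Step 2: the neck.** Let $0<\delta<t$ and $h=\delta^3$. Choose a smooth odd function $\varphi$ with $0\le\varphi<\pi/2$ on $[0,h)$ and $\varphi=\pi/2$ on $[h,\infty)$. Define a unit-speed curve $(\rho(s),z(s))$ by
$$
\rho'=\sin\varphi,\qquad z'=\cos\varphi,\qquad \rho(h)=\delta^2+h,\qquad z(0)=0 .
$$
This curve is a U-turn. The function $\rho$ is even, $z$ is odd and strictly increasing on $[-h,h]$, and for $\pm s\ge h$ the curve is the horizontal ray $(\delta^2+|s|,\pm z(h))$.

Translate $S_1$ up and $S_2$ down by $z(h)$. Replace their two flat discs of radius $\delta^2+h$ by the *neck* obtained by rotating the arc $|s|\le h$ about the $z$-axis. The interior of the neck lies in the otherwise empty slab $|z|<z(h)$. The result is therefore a smooth embedded surface $S\in\mathcal M(\gamma_1+\gamma_2)$.

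Let $Y$ be $X$ with its two flat discs $\{r<\delta^2\}$ removed. Cut $S$ along the circle $s=0$ and identify it with $Y$, using $r=\delta^2+|s|$ on the neck and the translations elsewhere. Off the neck, the metrics of $S$ and $Y$ agree. On the neck they are $dr^2+\rho^2d\theta^2$ and $dr^2+r^2d\theta^2$. Since $0\le\rho'\le1$ on $[0,h]$, we have there
$$r\le\rho\le\delta^2+h\le(1+\delta)r.$$
Hence, for every smooth function $u$ on $S$,
$$
\|u\|_S^2\le(1+\delta)\|u\|_Y^2,\qquad E_Y(u)\le(1+\delta)E_S(u),\qquad |S|\ge|Y|=|X|-2\pi\delta^4. \tag{4}
$$

**Step 3: filling the holes.** The idea is to cut off only the non-radial part of $u$. Let $N\subset Y$ be the union of the two flat annuli $\delta^2\le r\le\delta$. On each annulus write $u=m+v$, where $m(r)$ is the mean of $u$ over the circle of radius $r$. Wirtinger's inequality on each circle gives
$$
\|v/r\|_N\le\|\nabla v\|_N .
$$
Put $L=\log(1/\delta)$ and $\chi(r)=L^{-1}\log(r/\delta^2)$. Then $\chi$ increases from $0$ to $1$ across each annulus, and $|\nabla\chi|=1/(Lr)$. On each component of $X$ define
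$$
Tu=\begin{cases}
m(\delta^2)&\text{in the removed disc},\\
m+\chi v&\text{on the annulus},\\
u&\text{elsewhere}.
\end{cases}
$$
The function $Tu$ is Lipschitz on $X$ and depends linearly on $u$. Moreover,
$$
\|\nabla(\chi v)\|_N\le\|\nabla v\|_N+L^{-1}\|v/r\|_N\le(1+L^{-1})\|\nabla v\|_N .
$$
Both $v$ and $\chi v$ have mean zero on every circle. They are therefore orthogonal to $m$, both in $L^2(N)$ and for the energy $E_N$. In particular $E_N(Tu)=E_N(m)+E_N(\chi v)$ and $E_N(u)=E_N(m)+E_N(v)$, so
$$
E_X(Tu)\le(1+L^{-1})^2E_Y(u). \tag{5}
$$
Likewise $\|u\|_N^2=\|m\|_N^2+\|v\|_N^2$. Here $\|m\|_N\le\|Tu\|_N$, and $\|v\|_N\le\delta\|v/r\|_N\le\delta\|\nabla u\|_N$. Hence
$$
\|u\|_Y^2\le\|Tu\|_X^2+\delta^2E_Y(u). \tag{6}
$$

**Step 4: counting dimensions.** The eigenfunctions of $S$ with indices $0,\dots,k$ span a space of dimension $k+1$. It contains some $u\ne0$ such that $Tu$ is orthogonal to the $k$ eigenfunctions of $X$ with indices $0,\dots,k-1$. For this $u$,
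$$
E_S(u)\le\nu_k(S)\|u\|_S^2,\qquad \|Tu\|_X^2\le E_X(Tu)/\nu_k(X).
$$
Combining the second inequality with (4), (5) and (6), we get
$$
\|u\|_S^2\le(1+\delta)\Big(\frac{E_X(Tu)}{\nu_k(X)}+\delta^2E_Y(u)\Big)
\le(1+\delta)^2\Big(\frac{(1+L^{-1})^2}{\nu_k(X)}+\delta^2\Big)E_S(u).
$$
The first inequality now gives
$$
\frac1{\nu_k(S)}\le(1+\delta)^2\left(\frac{\big(1+1/\log(1/\delta)\big)^2}{\nu_k(X)}+\delta^2\right). \tag{7}
$$
By (7) and the area bound in (4),
$$
\nu_k^*(\gamma_1+\gamma_2)\ge\liminf_{\delta\to0}\nu_k(S)|S|\ge\nu_k(X)|X|.
$$
This proves the Proposition, and with it Theorem 2. ∎

## 4. Remarks

**Abstract and non-orientable surfaces.** The same proof works if the supremum is taken over all Riemannian metrics. In Step 1, replace the metric $g$ by $\eta(x/t)g+(1-\eta(x/t))g_{\mathrm{Eucl}}$ in normal coordinates. In Step 2, give the neck the metric $ds^2+\rho(s)^2d\theta^2$. Steps 3 and 4 are unchanged. Orientability is never used, and the number of cross-caps is additive under connected sum. So this also proves the non-orientable inequality of [CE14, Theorem 3.3].

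**Scope of (7).** Inequality (7) is one-sided, and its rate is not claimed to be sharp. The opposite bound, which is part of the spectral convergence in [CE14, Lemma 3.2], is not needed for either theorem.
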